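\documentclass[10pt]{elsarticle}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[english]{babel}

\newproof{proof}{Proof}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{eg}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bk}{\mathbf{k}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Horn}{Horn}
\DeclareMathOperator{\Gr}{Gr}

\begin{document}

\begin{frontmatter}

\title{On the Products of Sectorial Matrices with Prescribed Phases}
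\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we determine all matrices that are products of two sectorial matrices with prescribed phases $\alpha$ and $\beta$. The phases of the eigenvalues of such a product are known to be majorized by $\alpha+\beta$. We show that the products are exactly the matrices similar to $\exp(H+\ii X+\ii Y)$, where $H,X,Y$ are Hermitian and $X,Y$ have eigenvalues $\alpha,\beta$. In particular, if the field angles of $A$ and $B$ add up to less than $\pi$, then $AB$ is similar to a sectorial matrix whose phases satisfy all of Horn's inequalities. The description is then converted into a finite criterion for every Jordan form, consisting of linear inequalities indexed by Littlewood--Richardson coefficients. These inequalities imply the majorization relation and are in general strictly stronger. Semi-sectorial factors and the rank of $I+AB$ are also discussed.
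\end{abstract}

\begin{keyword}
phases \sep sectorial matrices \sep majorization \sep Horn's inequalities \sep Jordan structure \sep rank robustness

\vskip 3pt

\MSC[2020] 15A16 \sep 15A18 \sep 15A23 \sep 15A42 \sep 15A60 \sep 14M15
\end{keyword}

\end{frontmatter}

\section{Introduction}

Two nonzero complex numbers $a$ and $b$ satisfy
\[
\log|ab|=\log|a|+\log|b|,\qquad \angle(ab)=\angle a+\angle b \mod 2\pi .
\]
The polar form thus turns one product into two sums.

The matrix counterpart of the first identity is completely understood. Given nonincreasing $\alpha,\beta\in\mathbb{R}^n$, let $\cO_\alpha$ be the set of Hermitian matrices with eigenvalues $\alpha$, and let
\[
\Horn(\alpha,\beta)=\{\lambda(X+Y):X\in\cO_\alpha,\ Y\in\cO_\beta\},
\]
where the eigenvalues of a Hermitian matrix are listed in nonincreasing order. This set is a polytope described by Horn's inequalities \cite{Klyachko1998,KnutsonTao,Fulton2000}. Among them are the relations of Weyl, Lidskii--Wielandt, and Ky Fan:
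\begin{equation}\label{classical}
\gamma_{i+j-1}\le\alpha_i+\beta_j,\qquad \gamma-\alpha\prec\beta,\qquad \gamma\prec\alpha+\beta
\end{equation}
for $\gamma\in\Horn(\alpha,\beta)$. Here $\prec$ denotes majorization \cite{Marshall}. If the singular values of $A$ and $B$ are prescribed by $\log\sigma(A)=\alpha$ and $\log\sigma(B)=\beta$, then $\log\sigma(AB)$ ranges exactly over $\Horn(\alpha,\beta)$ \cite{Klyachko2000,AMW}.

Less is known about the second identity. Wang, Chen, Khong, and Qiu \cite{WCKQ} took the canonical angles \cite{FJ2001} of a sectorial matrix $A$ as its phases $\phi(A)$. Their main result \cite[Theorem 6.2]{WCKQ} states that
\begin{equation}\label{old}
\angle\lambda(AB)\prec\phi(A)+\phi(B)
\end{equation}
for sectorial $A$ and $B$. They also observed that $\angle\lambda(AB)$ cannot be replaced by $\phi(AB)$, and that it fails to satisfy inequalities of the Lidskii--Wielandt type. To our knowledge, the strongest form of (\ref{old}) in the literature is \cite[Theorem 5.2]{WMCQ}, where the same majorization is obtained for a quasi-sectorial and a semi-sectorial factor. The case of a positive definite $B$ concerns the spectra in a congruence class and goes back to \cite{HornSteinberg,FJ2001}. Products of accretive matrices, with no prescription of their phases, were studied in \cite{BallantineJohnson}. Recent work \cite{KMQR} treats the singularity of $I+AB$ when one factor is real.

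Exactly which matrices are products $AB$ with $\phi(A)=\alpha$ and $\phi(B)=\beta$? In this paper, we answer this question in full. Theorem~\ref{thm:main} shows that they are the matrices similar to
\[
\exp(H+\ii X+\ii Y),\qquad H=H^*,\quad X\in\cO_\alpha,\quad Y\in\cO_\beta .
\]
As a result, all of Horn's inequalities hold for the phases of a product after a similarity transformation (Corollary~\ref{cor:horn}). Theorem~\ref{thm:ineq} decides, by finitely many linear inequalities, whether a given Jordan form occurs. For a product with distinct eigenvalues, (\ref{old}) turns out to be the only constraint. Repeated eigenvalues can bring further constraints, which depend on the sizes of the Jordan blocks. These persist in the setting of \cite{WMCQ}.

Several known ideas enter the proofs. Theorem~\ref{thm:main} is a sectorial analogue of Thompson's exponential formula for unitary matrices \cite{Thompson1986}. Deforming a product into a sum by a scaling parameter is the strategy of Kashiwara and Vergne \cite{KV} and of Alekseev, Meinrenken, and Woodward \cite{AMW}. Here the orbits are not compact and the Jordan form has to be preserved, so we construct the deformation explicitly. The passage from Hermitian matrices to inequalities follows the method of Klyachko \cite{Klyachko1998} and Kempf and Ness \cite{KempfNess}.

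\section{Phases and logarithms}

We write $\re C=(C+C^*)/2$, $\im C=(C-C^*)/(2\ii)$, and $[B,C]=BC-CB$. Similarity is denoted by $\sim$, and $\|\cdot\|$ is the spectral norm.

A matrix $A\in\C^{n\times n}$ is sectorial if its numerical range does not contain the origin. In this case $A=T^*e^{\ii\Phi}T$, where $T$ is nonsingular and
\[
\Phi=\diag\{\phi_1(A),\dots,\phi_n(A)\},\qquad \phi_1(A)\ge\dots\ge\phi_n(A)>\phi_1(A)-\pi .
\]
The vector of phases $\phi(A)$ is unique up to a common multiple of $2\pi$, and it determines $A$ up to congruence. The difference $\delta(A)=\phi_1(A)-\phi_n(A)$ is the field angle. See \cite[Section 2]{WCKQ} for these facts.

Throughout, $\alpha$ and $\beta$ are nonincreasing vectors with entries in $(\gamma_A-\frac\pi2,\gamma_A+\frac\pi2)$ and $(\gamma_B-\frac\pi2,\gamma_B+\frac\pi2)$, respectively, for some real $\gamma_A,\gamma_B$. The phases of the eigenvalues of a product take values in $(\gamma_A+\gamma_B-\pi,\gamma_A+\gamma_B+\pi]$. Our statements are invariant under multiplication of $A$ and $B$ by unimodular scalars, so in the proofs we assume $\gamma_A=\gamma_B=0$. Define
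\[
\cP(\alpha,\beta)=\{AB: A,B\text{ are sectorial},\ \phi(A)=\alpha,\ \phi(B)=\beta\}.
\]
The identity
\begin{equation}\label{simil}
S^{-1}(AB)S=(S^{-1}AS^{-*})(S^*BS)
\end{equation}
shows that $\cP(\alpha,\beta)$ is a union of similarity classes. It also shows that every class in this set is still reached when one of the two factors is fixed in advance.

Let $\cA$ be the open convex cone of strictly accretive matrices, i.e., those with $\re A>0$. These are the sectorial matrices with phases in $(-\frac\pi2,\frac\pi2)$. If the phases lie in $[-\rho,\rho]$ with $\rho<\frac\pi2$, then the decomposition $A=T^*e^{\ii\Phi}T$ gives
\begin{equation}\label{sector}
\pm\im A\le(\tan\rho)\re A,\qquad \det\re A\ge|\det A|\cos^n\rho .
\end{equation}

For a matrix $M$ with no eigenvalue in $(-\infty,0]$, put $M_u=(1-u)I+uM$. The principal logarithm and its derivative in a direction $E$ are given by \cite[Chapter 11]{Higham}
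\begin{equation}\label{log}
\log M=\int_0^1M_u^{-1}(M-I)\,du,\qquad D\log(M)[E]=\int_0^1M_u^{-1}EM_u^{-1}\,du .
\end{equation}
If $A,G\in\cA$, then $A+sG$ is nonsingular for all $s\ge0$, so $\log(G^{-1}A)$ is defined. In particular,
\[
L(A)=\tfrac12\log(A^{-*}A)
\]
is a smooth function on $\cA$. For $A=T^*e^{\ii\Phi}T$ we have $L(A)=\ii T^{-1}\Phi T$. Hence the eigenvalues of $L(A)$ are $\ii\phi_j(A)$.

For any $\eta,\xi\in\C^{n\times n}$,
\begin{align}
DL(A)\big[AL(A)+A\eta+\eta^*A\big]&=L(A)+[L(A),\eta],\label{DL}\\
D\log(C)\big[C\log C+[C,\xi]\big]&=\log C+[\log C,\xi].\label{Dlog}
\end{align}
These identities follow by differentiating $L$ and $\log$ at $s=0$ along the curves $e^{s\eta^*}T^*e^{\ii(1+s)\Phi}Te^{s\eta}$ and $e^{-s\xi}e^{(1+s)\log C}e^{s\xi}$, respectively.

\section{Linearization of matrix product}\label{sec:flow}

For scalars $a,g\in\cA$, we have $L(a)-L(g)=\log(a/g)-\log|a/g|$. The following lemma is a matrix version, in which the discrepancy consists of an infinitesimal congruence and an infinitesimal similarity. The smoothness of its coefficients is essential in the sequel.

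\begin{lemma}\label{lem:key}
There exist smooth maps $\eta,\kappa:\cA\times\cA\to\C^{n\times n}$, vanishing at the pairs $(A,G)$ with $A=G$, such that
\begin{equation}\label{key}
L(A)+\eta+A^{-1}\eta^*A=L(G)+\log C+[C^{-1},\kappa],\qquad C=G^{-1}A .
\end{equation}
\end{lemma}

\begin{proof}
For $K\in\cA$, let $M=K^{-*}K$ and define the real linear map $\tau_K(x)=-K^{-1}x^*K$. Then $\tau_K^2(x)=M^{-1}xM$. Given $\Delta\in\C^{n\times n}$, put $v=K^{-1}\Delta$ and $w=(1+\tau_K)v$. The derivative of $M$ in the direction $\Delta$ is
\[
K^{-*}\Delta-K^{-*}\Delta^*K^{-*}K=Mw .
\]
Since $\int_0^1MM_u^{-2}du=I$ and $[w,M_u^{-1}]=uM_u^{-1}[M,w]M_u^{-1}$, it follows from (\ref{log}) that
\[
D\log(M)[Mw]-w=\int_0^1MM_u^{-1}[w,M_u^{-1}]\,du=[M,M^{-1}\omega]=(1-\tau_K^2)\omega,
\]
where $\omega=\int_0^1uM^2M_u^{-2}wM_u^{-1}du$. Therefore,
\begin{equation}\label{inf}
DL(K)[\Delta]-K^{-1}\Delta=(1-\tau_K)\zeta(K,\Delta),\qquad \zeta(K,\Delta)=\tfrac12\big((1+\tau_K)\omega-v\big).
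\end{equation}
The map $\zeta$ is smooth, and it is real linear in $\Delta$.

Now let $\Delta=A-G$, $K_s=(1-s)G+sA$, and $\zeta_s=\zeta(K_s,\Delta)$ for $0\le s\le1$. By (\ref{log}), $\int_0^1K_s^{-1}\Delta\,ds=\log C$. Integrating (\ref{inf}) thus yields
\[
L(A)-L(G)-\log C=\int_0^1(1-\tau_{K_s})\zeta_s\,ds .
\]
We have $K_s=AN_s$, where $N_s=sI+(1-s)C^{-1}$ commutes with $C$. Hence
\[
\tau_A(x)-\tau_{K_s}(x)=\tau_A(x)-N_s^{-1}\tau_A(x)N_s=\big[C^{-1},(1-s)N_s^{-1}\tau_A(x)\big].
\]
Consequently, (\ref{key}) holds with
\[
\eta=-\int_0^1\zeta_s\,ds,\qquad \kappa=\int_0^1(1-s)N_s^{-1}\tau_A(\zeta_s)\,ds .
\]
Both maps are smooth and vanish when $\Delta=0$.
\end{proof}

The next lemma will keep the deformation within a compact set.

\begin{lemma}\label{lem:bound}
Let $0<\rho<\frac\pi2$ and $z_1,\dots,z_n\in\C$. There is a constant $c\ge1$ with the following property. If $0<t\le1$, the matrices $A,G\in\cA$ have phases in $[-t\rho,t\rho]$, $G$ is unitary, and $G^{-1}A$ has eigenvalues $e^{tz_1},\dots,e^{tz_n}$, then
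\[
\|A-I\|\le ct\quad\text{and}\quad\re A\ge c^{-1}I .
\]
\end{lemma}

\begin{proof}
All implied constants below depend only on $\rho$ and the $z_j$. Choose $S$ so that $S^{-1}G^{-1}AS$ is upper triangular. The leading principal minors of $S^*GS\in\cA$ are nonzero, so $S^*GS=R_1^*R_2$ with nonsingular upper triangular $R_1,R_2$. With $T=SR_1^{-1}$, the matrices
\[
\hat G=T^*GT=R_2R_1^{-1}\quad\text{and}\quad\hat A=T^*AT=\hat G\,(T^{-1}G^{-1}AT)
\]
are upper triangular. Rescale the columns of $T$ so that $|\hat G_{jj}|=1$ for all $j$. Then $|\angle\hat G_{jj}|\le t\rho$ and, after relabeling the $z_j$, $\hat A_{jj}=\hat G_{jj}e^{tz_j}$. Thus the diagonal entries of $\hat G$ and $\hat A$ are $1+O(t)$. For $K\in\{\hat G,\hat A\}$ and $j<l$, triangularity and (\ref{sector}) give
\[
|K_{jl}|=2|(\im K)_{jl}|\le2\tan(t\rho)\sqrt{\re K_{jj}\,\re K_{ll}}=O(t).
\]
Hence $\hat G=I+O(t)$ and $\hat A=I+O(t)$.

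Since $(\cos\rho)T^*T\le\re\hat G$ and $|\det T|=1$, both $T$ and $T^{-1}$ are bounded. It follows that
\[
A-I=(G-I)+T^{-*}(\hat A-\hat G)T^{-1}=O(t).
\]
Finally, $|\det A|=|e^{t(z_1+\dots+z_n)}|$ is bounded away from zero, and so is $\det\re A$ by (\ref{sector}). As $\re A$ is bounded above, its smallest eigenvalue is bounded away from zero.
\end{proof}

\begin{theorem}\label{thm:flow}
Let $Y$ be Hermitian with $\|Y\|<\frac\pi2$. There exists a diffeomorphism $\Psi$ from $\{U\in\C^{n\times n}:\|\im U\|<\frac\pi2\}$ onto $\cA$ such that
\[
\phi(\Psi(U))=\lambda(\im U)\quad\text{and}\quad\Psi(U)\,e^{\ii Y}\sim\exp(U+\ii Y).
\]
\end{theorem}

\begin{proof}
Consider the open set
\[
\Omega=\{(t,U)\in\mathbb{R}\times\C^{n\times n}:\|tY\|<\tfrac\pi2,\ I+tU\in\cA\}.
\]
On $\Omega$, define $A=I+tU$, $G=e^{-\ii tY}$, and $C=G^{-1}A$, so that $L(G)=-\ii tY$. Evaluate $\eta$ and $\kappa$ of Lemma~\ref{lem:key} at $(A,G)$, and put
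\begin{align*}
\xi&=L(G)-\kappa C^{-1},\\
V&=AL(A)+A\eta+\eta^*A=A\big(L(G)+\log C+[C^{-1},\kappa]\big).
\end{align*}
The functions $\eta,\kappa,\xi$ vanish at $t=0$. Moreover, $\log C=t(U+\ii Y)+O(t^2)$ and $[C^{-1},\kappa]=O(t^2)$, whence $V=tU+O(t^2)$. By Taylor's formula, the quotients
\[
F=\frac{V-tU}{t^2},\qquad\frac\eta t,\qquad\frac\xi t,\qquad M=\frac{L(A)}t,\qquad Z=\frac{\log C}t
\]
extend to smooth functions on $\Omega$. At $t=0$ we have $M=\ii\im U$ and $Z=U+\ii Y$.

Along a solution of the differential equation
\begin{equation}\label{ode}
\dot U=F(t,U),
\end{equation}
there hold $t\dot A=V$ and $t\dot G=GL(G)$. Consequently,
\[
t\dot C=G^{-1}V-L(G)C=C\log C+[C,\xi].
\]
In view of (\ref{DL}) and (\ref{Dlog}),
\[
\dot M=[M,\eta/t]\quad\text{and}\quad\dot Z=[Z,\xi/t],
\]
first for $t\ne0$ and then, by continuity, for $t=0$ as well. If $S$ is a nonsingular solution of the linear equation $\dot S=S\xi/t$, then $SZS^{-1}$ is constant. The same argument applies to $M$. Thus the similarity classes of $Z$ and $M$ are constant along the solution.

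Take a solution that starts either at $t=0$ with $\|\im U\|<\frac\pi2$, or at $t=1$ with $I+U\in\cA$. In both cases the eigenvalues of $M$ are $\ii a_1,\dots,\ii a_n$, with real constants $a_j$ of modulus less than $\frac\pi2$. For $0<t\le1$, as long as the solution exists, $A$ has phases $ta_j$ and $C$ has eigenvalues $e^{tz_j}$, where the constants $z_j$ are the eigenvalues of $Z$. By Lemma~\ref{lem:bound}, the solution stays in
\[
\{(t,U):0\le t\le1,\ \|U\|\le c,\ \re(I+tU)\ge c^{-1}I\},
\]
which is a compact subset of $\Omega$. It therefore exists on all of $[0,1]$.

It follows that $\Psi(U(0))=A(1)$ defines a diffeomorphism between the two stated sets. The relation $M(1)\sim M(0)$ gives $\phi(A(1))=\lambda(\im U(0))$. The relation $Z(1)\sim Z(0)$ gives $A(1)e^{\ii Y}\sim e^{\ii Y}A(1)=e^{Z(1)}\sim\exp(U(0)+\ii Y)$.
\end{proof}

\section{Phases of matrix product}

We are now in a position to describe $\cP(\alpha,\beta)$.

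\begin{theorem}\label{thm:main}
A matrix $C\in\C^{n\times n}$ belongs to $\cP(\alpha,\beta)$ if and only if
\[
C\sim\exp(H+\ii X+\ii Y)
\]
for some Hermitian $H$, some $X\in\cO_\alpha$, and some $Y\in\cO_\beta$.
\end{theorem}

\begin{proof}
For $Y\in\cO_\beta$, the matrix $e^{\ii Y}$ is sectorial with phases $\beta$. By (\ref{simil}), $C\in\cP(\alpha,\beta)$ if and only if $C\sim Ae^{\ii Y}$ for some $A$ with $\phi(A)=\alpha$. By Theorem~\ref{thm:flow}, such matrices $A$ are exactly the matrices $\Psi(H+\ii X)$ with $H=H^*$ and $X\in\cO_\alpha$, and $\Psi(H+\ii X)e^{\ii Y}\sim\exp(H+\ii X+\ii Y)$.
\end{proof}

The eigenvalues of $Q=H+\ii X+\ii Y$ have imaginary parts in $[\alpha_n+\beta_n,\alpha_1+\beta_1]$. These imaginary parts are therefore the phases of the eigenvalues of $C$ under our convention, and $Q$ is similar to the corresponding logarithm of $C$. The first consequence is (\ref{old}) together with its converse.

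\begin{corollary}\label{cor:spectrum}
A vector $\lambda$ of $n$ nonzero numbers is the spectrum of a matrix in $\cP(\alpha,\beta)$ if and only if $\angle\lambda\prec\alpha+\beta$. In particular, a nonsingular $C$ with distinct eigenvalues belongs to $\cP(\alpha,\beta)$ if and only if $\angle\lambda(C)\prec\alpha+\beta$.
\end{corollary}

\begin{proof}
After a unitary similarity, $Q$ is upper triangular, and the diagonal of $\im Q=X+Y$ is then $\angle\lambda$. The theorems of Schur and Ky Fan give $\angle\lambda\prec\lambda(X+Y)\prec\alpha+\beta$.

Conversely, let $\angle\lambda\prec\alpha+\beta$. By the Schur--Horn theorem \cite[Section 9.B]{Marshall}, some Hermitian matrix with eigenvalues $\alpha+\beta$ has diagonal $\angle\lambda$. This matrix is a sum of commuting $X\in\cO_\alpha$ and $Y\in\cO_\beta$. It is also the imaginary part of an upper triangular $Q$ with diagonal entries $\log|\lambda_j|+\ii\angle\lambda_j$. Now apply Theorem~\ref{thm:main} to $e^Q$.
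\end{proof}

The relation $\phi(AB)\prec\phi(A)+\phi(B)$ fails already for two noncommuting positive definite matrices \cite[Example 6.1]{WCKQ}. The next result shows that a similarity transformation restores it, along with the rest of Horn's inequalities.

\begin{corollary}\label{cor:horn}
Suppose $\alpha_1-\alpha_n+\beta_1-\beta_n<\pi$. Then $C\in\cP(\alpha,\beta)$ if and only if $C$ is similar to a sectorial matrix $M$ with $\phi(M)\in\Horn(\alpha,\beta)$.

In particular, for sectorial $A,B$ with $\delta(A)+\delta(B)<\pi$, there is a nonsingular $S$ such that $M=S^{-1}ABS$ is sectorial and
\begin{gather*}
\phi_{i+j-1}(M)\le\phi_i(A)+\phi_j(B),\qquad\phi(M)-\phi(A)\prec\phi(B),\\
\angle\lambda(AB)\prec\phi(M)\prec\phi(A)+\phi(B).
\end{gather*}
\end{corollary}

\begin{proof}
Every $\gamma\in\Horn(\alpha,\beta)$ satisfies $\gamma_1-\gamma_n<\pi$. Applying Theorem~\ref{thm:main} to the pairs $(\alpha,\beta)$ and $(\gamma,0)$, we obtain
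\[
\cP(\alpha,\beta)=\bigcup_{\gamma\in\Horn(\alpha,\beta)}\cP(\gamma,0).
\]
By (\ref{simil}), with the second factor fixed as $I$, the set $\cP(\gamma,0)$ consists of the matrices similar to a sectorial matrix with phases $\gamma$. The displayed inequalities follow from (\ref{classical}) and Corollary~\ref{cor:spectrum}.
\end{proof}

When $\delta(A)+\delta(B)\ge\pi$, the product need not be similar to any sectorial matrix, as diagonal examples show. By Theorem~\ref{thm:main}, the same inequalities then hold with $\lambda(\im\log M)$ in place of $\phi(M)$.

\begin{remark}
A real $B\in\cA$ is congruent, by a real matrix, to $e^{K}$ with $K$ real skew-symmetric and $\|K\|<\frac\pi2$ \cite[Section 3]{WCKQ}. When $\ii Y=K$, the function $F$ in (\ref{ode}) is real for real $U$. Hence $\Psi$ and its inverse preserve real matrices. It follows that a real $C$ is a product of two real strictly accretive matrices with phases $\alpha,\beta$ if and only if $C\sim\exp(H+K_1+K_2)$, where $H$ is real symmetric and $K_1,K_2$ are real skew-symmetric with eigenvalues $\ii\alpha,\ii\beta$.
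\end{remark}

\section{Jordan structure of matrix product}\label{sec:jordan}

In this section, we turn Theorem~\ref{thm:main} into an explicit criterion. Let $C$ be nonsingular. For each eigenvalue $\mu$ of $C$ and each $p\ge1$, let $w_p(\mu)$ be the number of Jordan blocks at $\mu$ of size at least $p$. List all pairs $(\mu,w_p(\mu))$ with $w_p(\mu)>0$ as
\[
(\mu_1,m_1),\dots,(\mu_r,m_r),
\]
taking the eigenvalues one at a time and, for each of them, $p$ in increasing order. This list is the Weyr characteristic of $C$, and $m_1+\dots+m_r=n$. For a diagonalizable $C$, it consists of the distinct eigenvalues and their multiplicities. Put $\theta_j=\angle\mu_j$.

For $\cI=\{i_1<\dots<i_k\}\subset\{1,\dots,n\}$, write $\alpha(\cI)=\sum_{i\in\cI}\alpha_i$, and let $s_\cI$ be the Schur function of the partition $(i_k-k,\dots,i_1-1)$. Let $\bk=(k_1,\dots,k_r)$ be an integer vector with $0\le k_j\le m_j$ and $k=\sum_jk_j\in\{1,\dots,n-1\}$. Let $\cI,\cJ$ be $k$-element subsets of $\{1,\dots,n\}$. We call $(\cI,\cJ,\bk)$ \emph{admissible} if
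\begin{equation}\label{adm}
\Big\langle s_\cI s_\cJ,\ \prod_{j=1}^rs_{(m_j-k_j)^{k_j}}\Big\rangle>0 .
\end{equation}
Here $(m_j-k_j)^{k_j}$ is the rectangular partition with $k_j$ rows of length $m_j-k_j$, and the Schur functions are orthonormal for $\langle\cdot,\cdot\rangle$. Condition (\ref{adm}) can be checked by the Littlewood--Richardson rule \cite{FultonYoung}.

We call $(C,\alpha,\beta)$ \emph{compatible} if
\begin{align}
\sum_{j=1}^rm_j\theta_j&=\sum_{i=1}^n(\alpha_i+\beta_i),\label{trace}\\
\sum_{j=1}^rk_j\theta_j&\le\alpha(\cI)+\beta(\cJ)\quad\text{for all admissible }(\cI,\cJ,\bk),\label{ineq}
\end{align}
and \emph{strictly compatible} if, in addition, all inequalities (\ref{ineq}) are strict. If all $m_j=1$, then (\ref{adm}) forces $\cI=\cJ=\{1,\dots,k\}$, and compatibility is the same as $\angle\lambda(C)\prec\alpha+\beta$.

\begin{theorem}\label{thm:ineq}
Let $C\in\C^{n\times n}$ be nonsingular.
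\begin{enumerate}
\item If $C\in\cP(\alpha,\beta)$, then $(C,\alpha,\beta)$ is compatible.
\item If $(C,\alpha,\beta)$ is strictly compatible, or if it is compatible and $C$ is diagonalizable, then $C\in\cP(\alpha,\beta)$.
\item In general, $C\in\cP(\alpha,\beta)$ if and only if, for some $q\ge1$, $C\sim\diag\{C_1,\dots,C_q\}$ and $\alpha,\beta$ can be partitioned into subvectors $\alpha^{(l)},\beta^{(l)}$ so that every $(C_l,\alpha^{(l)},\beta^{(l)})$ is strictly compatible.
\end{enumerate}
\end{theorem}

There are only finitely many ways to distribute the Jordan blocks and the phases, so item 3 is a finite test. The following example shows that the test separates matrices with the same eigenvalues and the same geometric multiplicities.

\begin{eg}\label{eg:jordan}
Let
\[
\alpha=\tfrac1{10}\begin{bmatrix}6&4&-2&-8\end{bmatrix},\qquad\beta=\tfrac1{10}\begin{bmatrix}1&0&0&-1\end{bmatrix},
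\]
and let all eigenvalues of $C$ equal $1$. Then $\angle\lambda(C)\prec\alpha+\beta$, whatever the Jordan form.

If the Jordan blocks have sizes $2,2$, then $m=(2,2)$. The triple $(\{1,4\},\{1,2\},(1,1))$ is admissible, since $s_{(2)}$ occurs in $s_{(1)}^2$. As $\alpha_1+\alpha_4+\beta_1+\beta_2=-\frac1{10}<0$, we have $C\notin\cP(\alpha,\beta)$.

If the Jordan blocks have sizes $3,1$, then $m=(2,1,1)$, and the product in (\ref{adm}) has degree at most one. Hence $\cI$ and $\cJ$ are among $\{1\}$, $\{2\}$, $\{1,2\}$, $\{1,3\}$, $\{1,2,3\}$, $\{1,2,4\}$. For all these sets, $\alpha(\cI)>0$ and $\beta(\cJ)\ge0$. Thus $C\in\cP(\alpha,\beta)$.
\end{eg}

The proof of Theorem~\ref{thm:ineq} rests on five lemmas, none of which uses the restriction on the ranges of $\alpha$ and $\beta$. Split $\C^n=E_1\oplus\dots\oplus E_r$ into consecutive coordinate subspaces with $\dim E_j=m_j$. Denote by $P_V$ the orthogonal projection onto a subspace $V$, and write $P_j=P_{E_j}$. Let $z_j=\log|\mu_j|+\ii\theta_j$, and let $Z$ be the logarithm of $C$ with eigenvalues $z_j$. Its Weyr characteristic is the list $(z_j,m_j)$. Let $\mathcal{N}$ be the space of strictly block upper triangular matrices, and let $\cT=\sum_jz_jP_j+\mathcal{N}$.

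\begin{lemma}\label{lem:weyr}
Every matrix similar to $Z$ is unitarily similar to a member of $\cT$. The members of $\cT$ similar to $Z$ are dense in $\cT$, and they exhaust $\cT$ if $C$ is diagonalizable.
\end{lemma}

\begin{proof}
For $Q\sim Z$, the kernel of $\prod_{l\le j}(Q-z_lI)$ has dimension $m_1+\dots+m_j$. An orthonormal basis adapted to these nested kernels brings $Q$ into $\cT$.

Any $Q\in\cT$ is similar to the direct sum of its principal submatrices belonging to the distinct eigenvalues. Hence $\dim\ker(Q-zI)^p\ge\dim\ker(Z-zI)^p$ for all $z$ and $p$. This proves the claim for diagonalizable $C$. In general, $Q\sim Z$ means that equality holds throughout. This is a Zariski open condition on the affine space $\cT$, and by the first part it holds at some point.
\end{proof}

By a flag $F$ we mean a chain $\C^n=F_1\supset\dots\supset F_{n+1}=0$ with $\dim F_i=n+1-i$. For $2\le i\le n$, put $a_i=\alpha_{i-1}-\alpha_i$ and $b_i=\beta_{i-1}-\beta_i$. The members of $\cO_\alpha$ and $\cO_\beta$ are exactly the matrices
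\[
X(F)=\alpha_1I-\sum_{i=2}^na_iP_{F_i},\qquad Y(F')=\beta_1I-\sum_{i=2}^nb_iP_{F'_i},
\]
where $F,F'$ are flags. The position of a subspace $V$ is the set $\cI(V,F)=\{i:V\cap F_i\ne V\cap F_{i+1}\}$. It satisfies
\begin{equation}\label{position}
\alpha(\cI(V,F))=\alpha_1\dim V-\sum_{i=2}^na_i\dim(V\cap F_i).
\end{equation}
The next lemma is the inequality of Hersch and Zwahlen; see \cite{Fulton2000}.

\begin{lemma}\label{lem:HZ}
$\tr(P_VX(F))\le\alpha(\cI(V,F))$, with equality if and only if $P_V$ commutes with $X(F)$.
\end{lemma}

\begin{proof}
We have $\tr(P_VP_{F_i})\ge\dim(V\cap F_i)$, with equality if and only if the two projections commute. The $P_{F_i}$ with $a_i>0$ are polynomials in $X(F)$. Now use (\ref{position}).
\end{proof}

A subspace $V$ is called \emph{graded of type} $\bk$ if $V=V_1\oplus\dots\oplus V_r$ with $V_j\subset E_j$ and $\dim V_j=k_j$. For index sets of equal size, $\cI'\ge\cI$ means $i'_l\ge i_l$ for all $l$. This implies $\alpha(\cI')\le\alpha(\cI)$.

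\begin{lemma}\label{lem:schubert}
\begin{enumerate}
\item If $(\cI,\cJ,\bk)$ is admissible, then for all flags $F,F'$ there is a graded $V$ of type $\bk$ with $\cI(V,F)\ge\cI$ and $\cI(V,F')\ge\cJ$.
\item There exist flags $F,F'$ such that, for every graded $V\ne0,\C^n$, of type $\bk$ say, some admissible $(\cI,\cJ,\bk)$ satisfies $\cI\ge\cI(V,F)$ and $\cJ\ge\cI(V,F')$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use standard Schubert calculus \cite[Chapter 9]{FultonYoung}. In the Grassmannian $\Gr(k,n)$, the Schubert variety $\Omega_\cI(F)=\{V:\cI(V,F)\ge\cI\}$ has class $s_\cI$, evaluated at the Chern roots of the dual tautological bundle. The graded subspaces of type $\bk$ form the subvariety $\mathcal{G}=\prod_j\Gr(k_j,m_j)$. On $\mathcal{G}$ the tautological bundle is the direct sum of those of the factors. For every symmetric function $f$,
\[
f(x^{(1)},\dots,x^{(r)})=\sum_{\nu^1,\dots,\nu^r}\langle f,s_{\nu^1}\cdots s_{\nu^r}\rangle\,s_{\nu^1}(x^{(1)})\cdots s_{\nu^r}(x^{(r)}).
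\]
The integral of $s_\nu$ over $\Gr(k_j,m_j)$ is $1$ for $\nu=(m_j-k_j)^{k_j}$ and $0$ otherwise. Hence the left side of (\ref{adm}) equals $\int_{\mathcal{G}}s_\cI s_\cJ$. If it is nonzero, then $\Omega_\cI(F)\cap\Omega_\cJ(F')\cap\mathcal{G}$ is nonempty for all $F,F'$. This proves item 1.

By Kleiman's theorem \cite{Kleiman}, for generic $F,F'$ each of these finitely many intersections is either empty or of the expected dimension. Given $V$, let $\cI_0=\cI(V,F)$ and $\cJ=\cI(V,F')$. The intersection for $(\cI_0,\cJ,\bk)$ contains $V$, so its expected dimension $e$ is nonnegative. Since the class $s_{(1)}$ is ample, $\int_{\mathcal{G}}s_{(1)}^e s_{\cI_0}s_\cJ>0$. By Pieri's rule, $s_{(1)}^es_{\cI_0}$ is a sum of classes $s_\cI$ with $\cI\ge\cI_0$. For one of these, $(\cI,\cJ,\bk)$ is admissible.
\end{proof}

The following lemma concerns Hermitian matrices with prescribed diagonal blocks. Such problems are known to be governed by inequalities of Horn type \cite{BerensteinSjamaar,LiPoon}. We need the strict case as well, and therefore give the argument of \cite{KempfNess,Klyachko1998} in the present setting.

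\begin{lemma}\label{lem:KN}
If $(C,\alpha,\beta)$ is compatible, then there exist $X\in\cO_\alpha$ and $Y\in\cO_\beta$ with
\begin{equation}\label{blocks}
P_j(X+Y)P_j=\theta_jP_j,\qquad j=1,\dots,r.
\end{equation}
If it is strictly compatible, they can be chosen so that only scalar matrices commute with all of $X,Y,P_1,\dots,P_r$.
\end{lemma}

\begin{proof}
Take $F,F'$ from item 2 of Lemma~\ref{lem:schubert}. For a graded $V$, define
\[
d(V)=\alpha(\cI(V,F))+\beta(\cI(V,F'))-\sum_j\theta_j\dim(V\cap E_j).
\]
Then $d(\C^n)=0$ and $d(V)\ge0$. In the strict case, $d(V)>0$ for $V\ne0,\C^n$.

Let the columns of $T_i$ and $T'_i$ be bases of $F_i$ and $F'_i$. For positive definite $h=\diag\{h_1,\dots,h_r\}$, set
\[
f(h)=\sum_{i=2}^n\big(a_i\log\det(T_i^*hT_i)+b_i\log\det(T_i'^*hT'_i)\big)-\sum_{j=1}^r(\alpha_1+\beta_1-\theta_j)\log\det h_j .
\]
Let $\mathcal{H}$ be the space of traceless block diagonal Hermitian matrices. A nonzero $N\in\mathcal{H}$ has distinct eigenvalues $\nu_1<\dots<\nu_p$ with $p\ge2$. The sum $V_l$ of its first $l$ eigenspaces is graded. If the columns of $T$ form a basis of a subspace $E$, then $s\mapsto\log\det(T^*e^{sN}T)$ is convex by the Binet--Cauchy formula. Passing to a basis adapted to $E\cap V_1\subset\dots\subset E\cap V_p$ shows that its slope as $s\to\infty$ is
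\[
\nu_p\dim E-\sum_{l<p}(\nu_{l+1}-\nu_l)\dim(E\cap V_l).
\]
For $E=E_j$, this function is affine. In view of (\ref{position}), $s\mapsto f(e^{sN})$ is therefore convex, with limiting slope $\sum_{l<p}(\nu_{l+1}-\nu_l)d(V_l)$.

Let $\epsilon>0$, or let $\epsilon=0$ in the strict case. The continuous function $N\mapsto f(e^N)+\epsilon\|N\|$ on $\mathcal{H}$ is convex on every ray from the origin and tends to infinity along it. By compactness of the unit sphere, it exceeds its value at the origin outside some ball. Hence it attains a minimum, say at $\log h$.

Put $X=X(h^{1/2}F)$, $Y=Y(h^{1/2}F')$, and $\Theta=\sum_j\theta_jP_j$. For $N\in\mathcal{H}$,
\begin{gather*}
\frac{d}{ds}f(h^{1/2}e^{sN}h^{1/2})\Big|_{s=0}=\tr\big(N(\Theta-X-Y)\big),\\
\|\log(h^{1/2}e^{sN}h^{1/2})\|\le\|\log h\|+|s|\,\|N\|.
\end{gather*}
Minimality gives $|\tr(N(\Theta-X-Y))|\le\epsilon\|N\|$. Moreover, $\tr(\Theta-X-Y)=0$ by (\ref{trace}). Letting $\epsilon\to0$ in the compact set $\cO_\alpha\times\cO_\beta$ yields (\ref{blocks}).

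In the strict case, (\ref{blocks}) holds directly with $\epsilon=0$. If a nonscalar matrix commuted with $X,Y,P_1,\dots,P_r$, then so would some $P_V$ with $V\ne0,\C^n$. This $V$ would be graded, and (\ref{blocks}) and Lemma~\ref{lem:HZ} would give $d(h^{-1/2}V)=0$, a contradiction.
\end{proof}

If $X,Y$ satisfy (\ref{blocks}), then the unique $Q\in\cT$ with $\im Q=X+Y$ is
\begin{equation}\label{Q}
Q=\sum_jz_jP_j+2\ii\sum_{j<l}P_j(X+Y)P_l .
\end{equation}
This $Q$ may have a more degenerate Jordan form than $Z$. The last lemma removes this difficulty. A related passage to exact similarity classes appears in \cite{CrawleyBoevey} for the additive Deligne--Simpson problem.

\begin{lemma}\label{lem:exact}
If $(C,\alpha,\beta)$ is strictly compatible, then there exist $Q\sim Z$, $X\in\cO_\alpha$, and $Y\in\cO_\beta$ with $\im Q=X+Y$.
\end{lemma}

\begin{proof}
By (\ref{trace}), the map $g(Q,X,Y)=\im Q-X-Y$ sends $\cT\times\cO_\alpha\times\cO_\beta$ into the traceless Hermitian matrices. Let $\mathcal{M}$ be the set of its zeros at which only scalars commute with $X,Y,P_1,\dots,P_r$. This set is open in $g^{-1}(0)$, and it is nonempty by Lemma~\ref{lem:KN}. The derivative of $g$ is
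\[
Dg=\im\dot Q-[u,X]-[v,Y],\qquad\dot Q\in\mathcal{N},\quad u,v\text{ skew-Hermitian}.
\]
A Hermitian matrix orthogonal to its range is block diagonal and commutes with $X$ and $Y$. Thus $g$ is a submersion along $\mathcal{M}$, and $\mathcal{M}$ is a manifold with tangent spaces $\ker Dg$.

Let $\mathfrak{C}$ be the $*$-algebra of matrices commuting with $Q,Q^*,X,Y$. Choose a point of $\mathcal{M}$ at which $\dim\mathfrak{C}$ is minimal. We claim that $\mathfrak{C}=\C I$ there. Suppose not. Let $N=\sum_jjP_j$, and let $N_0$ be its orthogonal projection onto $\mathfrak{C}$ for the trace inner product. Then $N_0$ is Hermitian, so $\mathfrak{C}$ contains an orthogonal projection $\Pi\ne0,I$ commuting with $N_0$.

Consider a smooth curve $(Q(s),X(s),Y(s))$ in $\mathcal{M}$ through the chosen point at $s=0$. By upper semicontinuity and minimality, $\dim\mathfrak{C}(s)$ is constant near $s=0$, so $\mathfrak{C}(s)$ varies smoothly. Project $\Pi$ onto $\mathfrak{C}(s)$ and take the spectral projection for the eigenvalues near $1$. This gives smoothly varying orthogonal projections $\Pi(s)\in\mathfrak{C}(s)$ with $\Pi(0)=\Pi$. The number $\tr(\Pi(s)Q(s))$ is a sum of eigenvalues of $Z$, hence is constant. Also $\tr(\dot\Pi Q)=0$, because $\dot\Pi=\Pi\dot\Pi(I-\Pi)+(I-\Pi)\dot\Pi\Pi$ and $Q$ commutes with $\Pi$. Therefore $\tr(\Pi\dot Q)=0$ on $\ker Dg$.

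Consequently, there is a Hermitian $\Gamma$ such that
\[
\re\tr(\Pi\dot Q)=\tr\big(\Gamma(\im\dot Q-[u,X]-[v,Y])\big)
\]
for all $\dot Q\in\mathcal{N}$ and all skew-Hermitian $u,v$. Taking $\dot Q=0$ shows that $\Gamma$ commutes with $X$ and $Y$, hence with $\im Q$. Taking $u=v=0$ shows that $R=\Pi+\ii\Gamma$ satisfies $\re\tr(R\dot Q)=0$ for all $\dot Q\in\mathcal{N}$. Thus $R$ is block upper triangular, and so $[R,Q]\in\mathcal{N}$. On the other hand, $[R,Q]=\ii[\Gamma,\re Q]$ is Hermitian. It must therefore vanish, which gives $R\in\mathfrak{C}$. With $\|\cdot\|_F$ the Frobenius norm, we obtain
\[
\sum_{j<l}(l-j)\|P_jRP_l\|_F^2=\tr(N[R^*,R])=2\tr(N_0[\Pi,R])=2\tr([N_0,\Pi]R)=0 .
\]
Hence $R$ is block diagonal, and so is $\Pi=\re R$. Then $\Pi$ commutes with $X,Y,P_1,\dots,P_r$, contrary to the definition of $\mathcal{M}$. This proves the claim.

Finally, for $Q'\in\cT$ and nonsingular $S$, consider the traceless Hermitian matrix
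\[
\im(S^{-1}Q'S)-X'-Y',\qquad X'\in\cO_\alpha,\quad Y'\in\cO_\beta .
\]
It vanishes at $(Q',S,X',Y')=(Q,I,X,Y)$. A Hermitian matrix orthogonal to the range of its derivative with respect to $(S,X',Y')$ at this point commutes with $Q,X,Y$, and is thus scalar. By the implicit function theorem, the expression has a zero for every $Q'\in\cT$ close to $Q$. By Lemma~\ref{lem:weyr}, we may take $Q'\sim Z$.
\end{proof}

\noindent\emph{Proof of Theorem~\ref{thm:ineq}.}
Item 2 follows from Theorem~\ref{thm:main}. In the strict case we use Lemma~\ref{lem:exact}. In the diagonalizable case we use the matrix (\ref{Q}) supplied by Lemma~\ref{lem:KN}, which is similar to $Z$ by Lemma~\ref{lem:weyr}. Taking direct sums of the factors then proves the sufficiency in item 3.

Now let $C\in\cP(\alpha,\beta)$. By Theorem~\ref{thm:main} and Lemma~\ref{lem:weyr}, there is $Q\in\cT$ with $Q\sim Z$ and $\im Q=X+Y$, where $X=X(F)$ and $Y=Y(F')$ for some flags. Thus (\ref{blocks}) and (\ref{Q}) hold, and taking traces gives (\ref{trace}). For an admissible $(\cI,\cJ,\bk)$, choose $V$ as in item 1 of Lemma~\ref{lem:schubert}. Lemma~\ref{lem:HZ} yields
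\[
\sum_jk_j\theta_j=\tr\big(P_V(X+Y)\big)\le\alpha(\cI(V,F))+\beta(\cI(V,F'))\le\alpha(\cI)+\beta(\cJ),
\]
which proves item 1.

If equality holds here, then $P_V$ commutes with $X$, $Y$, and every $P_j$, hence with $Q$ by (\ref{Q}). Therefore $(C,\alpha,\beta)$ is strictly compatible whenever $Q,X,Y$ have no common reducing subspace other than $0$ and $\C^n$. In general, write $\C^n$ as an orthogonal sum of minimal common reducing subspaces, and let $(Q_l,X_l,Y_l)$ be the restrictions. Applying the preceding conclusion to each restriction shows that $(e^{Q_l},\lambda(X_l),\lambda(Y_l))$ is strictly compatible for every $l$. This proves the necessity in item 3.
\hfill$\square$

\section{Semi-sectorial factors}

Relation (\ref{old}) was extended in \cite[Theorem 5.2]{WMCQ} to a quasi-sectorial $A$ and a semi-sectorial $B$. After multiplication by unimodular scalars, this means that $A=U_1A_1U_1^*$ with $U_1$ an isometry and $A_1$ strictly accretive, and that $\re B\ge0$.

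A nonsingular matrix with positive semidefinite Hermitian part is congruent to a direct sum of scalars $e^{\ii\vartheta}$, $|\vartheta|\le\frac\pi2$, and blocks $\left[\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right]$ \cite{FJ2003}. Its phases are the numbers $\vartheta$, together with $\frac\pi2$ and $-\frac\pi2$ for each $2\times2$ block \cite{WMCQ}. We use principal values for the phases of the eigenvalues, and define compatibility by (\ref{trace}) and (\ref{ineq}) as before.

\begin{theorem}\label{thm:semi}
Let $A,B$ be as above, and let $C_0$ be the nonsingular part of the Jordan form of $AB$, of order $p\ge1$. There is an $n\times p$ isometry $U$ such that $U^*AU$ is strictly accretive, $U^*BU$ is nonsingular, and $(C_0,\phi(U^*AU),\phi(U^*BU))$ is compatible.
\end{theorem}

\begin{proof}
We begin with the reduction used in \cite{WMCQ}. The matrix $B_1=U_1^*BU_1$ has $\re B_1\ge0$, so $\ker B_1=\ker B_1^*$. Hence $B_1=U_2B_2U_2^*$ with $U_2$ an isometry and $B_2$ nonsingular. Let $U=U_1U_2$ and $A_2=U^*AU\in\cA$; then $B_2=U^*BU$. Reversing the order of two factors does not change the nonsingular part of the Jordan form, so $C_0\sim A_2B_2$.

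For $\epsilon>0$, the matrix $B_\epsilon=B_2+\epsilon A_2^{-1}$ is strictly accretive, and $A_2B_\epsilon\sim C_0+\epsilon I$. In particular, $C_0$ has no negative eigenvalue. By Theorem~\ref{thm:ineq}, $(C_0+\epsilon I,\phi(A_2),\phi(B_\epsilon))$ is compatible. The numbers $m_j$ do not depend on $\epsilon$, so it suffices to show that $\phi(B_\epsilon)\to\phi(B_2)$ as $\epsilon\to0$.

For a nonsingular $K$ with $\re K\ge0$, the eigenvalues of $K^{-*}K$ are $e^{2\ii\phi_j(K)}$, and $\sum_j\phi_j(K)=\im\tr\log K$. Indeed, both facts hold for the canonical form, and both are invariant under congruence. For the second one, note that $\im\tr\log(T^*KT)$ is constant modulo $2\pi$ and continuous on the connected set of nonsingular $T$. These data depend continuously on $K$, and they determine a nonincreasing vector in $[-\frac\pi2,\frac\pi2]^p$ uniquely. Hence $\phi(B_2)$ is the only limit point of $\phi(B_\epsilon)$.
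\end{proof}

By Lemma~\ref{lem:KN} and the theorems of Schur and Ky Fan, compatibility implies
\[
\angle\lambda(C_0)\prec\phi(U^*AU)+\phi(U^*BU),
\]
which is the majorization relation of \cite{WMCQ}. Example~\ref{eg:jordan} shows that the implication cannot be reversed.

\section{Rank robustness under prescribed phases}

The application of (\ref{old}) in \cite[Section 8]{WCKQ} is to the rank of $I+AB$. If $AB-\mu I$ loses rank by $m$ for some $\mu\ne0$, then (\ref{old}) bounds $\angle\mu$ from above by the mean of the numbers $\alpha_i+\beta_{m+1-i}$, $i=1,\dots,m$. The exact bound is their minimum. The case of $I+AB$ corresponds to $\mu=-1$.

\begin{theorem}
Let $A$ be sectorial with $\phi(A)=\alpha$, let $\mu\ne0$, and let $1\le m\le n$. There exists a sectorial $B$ with $\phi(B)=\beta$ and $\rank(AB-\mu I)\le n-m$ if and only if
\begin{equation}\label{rank}
\max_{1\le i\le m}(\alpha_{n-m+i}+\beta_{n+1-i})\le\angle\mu\le\min_{1\le i\le m}(\alpha_i+\beta_{m+1-i}).
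\end{equation}
\end{theorem}

\begin{proof}
Put $\theta=\angle\mu$ and $z=\log|\mu|+\ii\theta$. For necessity, write $AB\sim e^Q$ with $\im Q=X+Y$ as in Theorem~\ref{thm:main}. The compressions $X_1,Y_1$ of $X,Y$ to an $m$-dimensional subspace of $\ker(Q-zI)$ satisfy $X_1+Y_1=\theta I$. Hence $\theta=\lambda_i(X_1)+\lambda_{m+1-i}(Y_1)$ for every $i$, and Cauchy's interlacing theorem gives (\ref{rank}).

For sufficiency, let $x_i=\min\{\alpha_i,\theta-\beta_{n+1-i}\}$ for $i=1,\dots,m$. This sequence is nonincreasing, and (\ref{rank}) gives
\[
\alpha_{n-m+i}\le x_i\le\alpha_i,\qquad\beta_{n+1-i}\le\theta-x_i\le\beta_{m+1-i}.
\]
By the converse of the interlacing theorem \cite{FanPall}, there exist $X\in\cO_\alpha$ and $Y\in\cO_\beta$ whose leading $m\times m$ blocks are $\diag\{x_i\}$ and $\diag\{\theta-x_i\}$. Partitioning accordingly, let
\[
Q=\begin{bmatrix}zI_m&2\ii(X+Y)_{12}\\0&\ii(X+Y)_{22}\end{bmatrix}.
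\]
Then $\im Q=X+Y$ and $\rank(e^Q-\mu I)\le n-m$. By Theorem~\ref{thm:main} and (\ref{simil}), $e^Q\sim AB$ for some $B$ with $\phi(B)=\beta$.
\end{proof}

\section{Conclusions}

In this paper, we have determined the products of two sectorial matrices with prescribed phases. Up to similarity, multiplying such matrices amounts to adding Hermitian matrices, as it does for the singular values. The majorization relation (\ref{old}) describes the possible spectra exactly, while the possible Jordan forms are governed by the finer inequalities (\ref{ineq}).

Some questions remain. We have not tried to extract a minimal list from (\ref{ineq}). For semi-sectorial factors, only the necessity of these inequalities has been shown, and a converse would have to take the $2\times2$ blocks of the canonical form into account. It would also be useful to have a closed formula for the similarity in Corollary~\ref{cor:horn}, which is obtained here by solving differential equations.

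\begin{thebibliography}{99}

\bibitem{Klyachko1998}
A.~A. Klyachko, Stable bundles, representation theory and Hermitian operators, Selecta Mathematica 4 (1998) 419--445.

\bibitem{KnutsonTao}
A.~Knutson, T.~Tao, The honeycomb model of $GL_n(\mathbb{C})$ tensor products I: Proof of the saturation conjecture, Journal of the American Mathematical Society 12 (1999) 1055--1090.

\bibitem{Fulton2000}
W.~Fulton, Eigenvalues, invariant factors, highest weights, and Schubert calculus, Bulletin of the American Mathematical Society 37 (2000) 209--249.

\bibitem{Marshall}
A.~W. Marshall, I.~Olkin, B.~C. Arnold, Inequalities: Theory of Majorization and Its Applications, 2nd ed., Springer, 2011.

\bibitem{Klyachko2000}
A.~A. Klyachko, Random walks on symmetric spaces and inequalities for matrix spectra, Linear Algebra and its Applications 319 (2000) 37--59.

\bibitem{AMW}
A.~Alekseev, E.~Meinrenken, C.~Woodward, Linearization of Poisson actions and singular values of matrix products, Annales de l'Institut Fourier 51 (2001) 1691--1717.

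\bibitem{WCKQ}
D.~Wang, W.~Chen, S.~Z. Khong, L.~Qiu, On the phases of a complex matrix, Linear Algebra and its Applications 593 (2020) 152--179; arXiv:1904.07211.

\bibitem{FJ2001}
S.~Furtado, C.~R. Johnson, Spectral variation under congruence, Linear and Multilinear Algebra 49 (2001) 243--259.

\bibitem{WMCQ}
D.~Wang, X.~Mao, W.~Chen, L.~Qiu, On the phases of a semi-sectorial matrix and the essential phase of a Laplacian, Linear Algebra and its Applications 676 (2023) 441--458. Theorem numbers refer to the preprint arXiv:2205.07607.

\bibitem{HornSteinberg}
A.~Horn, R.~Steinberg, Eigenvalues of the unitary part of a matrix, Pacific Journal of Mathematics 9 (1959) 541--550.

\bibitem{BallantineJohnson}
C.~S. Ballantine, C.~R. Johnson, Accretive matrix products, Linear and Multilinear Algebra 3 (1975) 169--185.

\bibitem{KMQR}
S.~Z. Khong, X.~Mao, L.~Qiu, A.~Ringh, On the real angular stability radius for sectorial matrices, arXiv:2608.30843 (2026).

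\bibitem{Thompson1986}
R.~C. Thompson, Proof of a conjectured exponential formula, Linear and Multilinear Algebra 19 (1986) 187--197.

\bibitem{KV}
M.~Kashiwara, M.~Vergne, The Campbell--Hausdorff formula and invariant hyperfunctions, Inventiones Mathematicae 47 (1978) 249--272.

\bibitem{KempfNess}
G.~Kempf, L.~Ness, The length of vectors in representation spaces, in: Algebraic Geometry, Lecture Notes in Mathematics 732, Springer, 1979, pp. 233--243.

\bibitem{Higham}
N.~J. Higham, Functions of Matrices: Theory and Computation, SIAM, 2008.

\bibitem{FultonYoung}
W.~Fulton, Young Tableaux, Cambridge University Press, 1997.

\bibitem{Kleiman}
S.~L. Kleiman, The transversality of a general translate, Compositio Mathematica 28 (1974) 287--297.

\bibitem{BerensteinSjamaar}
A.~Berenstein, R.~Sjamaar, Coadjoint orbits, moment polytopes, and the Hilbert--Mumford criterion, Journal of the American Mathematical Society 13 (2000) 433--466.

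\bibitem{LiPoon}
C.-K. Li, Y.-T. Poon, Principal submatrices of a Hermitian matrix, Linear and Multilinear Algebra 51 (2003) 199--208.

\bibitem{CrawleyBoevey}
W.~Crawley-Boevey, On matrices in prescribed conjugacy classes with no common invariant subspace and sum zero, Duke Mathematical Journal 118 (2003) 339--352.

\bibitem{FJ2003}
S.~Furtado, C.~R. Johnson, Spectral variation under congruence for a nonsingular matrix with 0 on the boundary of its field of values, Linear Algebra and its Applications 359 (2003) 67--78.

\bibitem{FanPall}
K.~Fan, G.~Pall, Imbedding conditions for Hermitian and normal matrices, Canadian Journal of Mathematics 9 (1957) 298--304.

\end{thebibliography}

\end{document}
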